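\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\hbar}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dd}{\mathrm d}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}\ }

\begin{document}

\title{Inverse spectral theory for a single integrable Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

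\begin{abstract}
The joint spectrum of a quantum toric or simple semitoric system is known to determine the classical system. We show that the spectrum of one operator is enough. For every simple quantum semitoric system $(\hat J,\hat H)$ and almost every real number $a$, the eigenvalues of $\hat H+a\hat J$, given without quantum numbers, determine the symplectic manifold, the Hamiltonian and the singular Lagrangian fibration. Uniqueness holds among all integrable Hamiltonians with non-degenerate singularities. We prove the same result for toric systems in every dimension. The main tool is a counting argument: for almost every $a$, a sequence of energy levels with small finite differences must come from a straight line of the lattice of quantum numbers.
\end{abstract}

\maketitle

\section{Introduction}

Can a classical integrable system be reconstructed from the energy levels of its quantization? For one degree of freedom there are good answers \cite{CdV,VN11}. For $n\geq2$ degrees of freedom the question has mostly been studied in a weaker form, in which one is given the \emph{joint} spectrum of $n$ commuting operators. The joint spectrum determines: (i) a compact toric system \cite{CPV}; (ii) a neighborhood of a focus-focus fiber with one critical point \cite{PV14}; (iii) four of the five invariants of a simple semitoric system, by Le Floch, Pelayo and V\~u Ng\d{o}c \cite{LPV}; (iv) all five of them, by Le Floch and V\~u Ng\d{o}c \cite{LV}. The last result proves a conjecture of Pelayo and V\~u Ng\d{o}c \cite{PV11}.

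\begin{definition}
An integrable system $F=(J,H)$ on a connected symplectic $4$-manifold is \emph{semitoric} if $J$ is proper and generates an effective circle action, and the critical points of $F$ are non-degenerate without hyperbolic component. It is \emph{simple} if no level set of $J$ contains two focus-focus points.
\end{definition}

These results rely on the fact that the joint spectrum is locally a deformed lattice in $\R^n$. A list of energy levels is only the projection of this lattice to a line. Its mean spacing is of order $\h^n$, and consecutive levels usually come from unrelated tori.

Much less is known about this projection. It determines the Birkhoff normal form at the bottom of a non-resonant well \cite{GPU}. Zelditch \cite{Ze} used the wave trace to show that it distinguishes the members of a generic class of analytic surfaces of revolution. Phan \cite{Ph} detected monodromy from one non-self-adjoint operator, whose spectrum is still a planar set. In this paper we recover the whole system, singular fibers included, from one self-adjoint operator.

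The precise definitions are in Section~\ref{sec:prel}. As in \cite{LPV}, the Bohr--Sommerfeld rules are part of the hypotheses on a quantum system; they are theorems for the usual quantizations. A Hamiltonian is \emph{confining} if bounded energy forces the other integrals to be bounded. This always holds for Berezin--Toeplitz operators on a compact manifold.

\begin{theoremL}\label{A}
Let $(\hat J,\hat H)$ be a simple quantum semitoric system on $(M,\omega)$. There is a $G_\delta$ set $\Theta\subset\R$ of full Lebesgue measure with the following property. Let $a\in\Theta$ be such that $\hat H+a\hat J$ is confining. Let $(\hat G',\hat H')$ be any quantum integrable system with non-degenerate singularities on a $4$-manifold $(M',\omega')$, with $\hat H'$ confining. If
\[
\Spec(\hat H')=\Spec(\hat H+a\hat J)+\OO(\h^{87}),
\]
then there is a symplectomorphism $\varphi\colon M\to M'$ such that
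\[
H'\circ\varphi=H+aJ,
\]
and $\varphi$ maps each fiber of $(J,H)$ onto a connected component of a fiber of $(G',H')$. If moreover $(G',H')$ is semitoric and has a focus-focus point, then $G'\circ\varphi=\pm J+\mathrm{const}$.
\end{theoremL}

The system $(\hat J,\hat H)$ is arbitrary. We assume no analyticity, no twist condition and no simplicity of the set of periods. Only the number $a$ is generic, and nothing is assumed generic about the second system. That system is not supposed to have a circle symmetry, or connected fibers, or to be free of hyperbolic singularities: its fibration is shown to be semitoric.

The term $a\hat J$ has a physical meaning. For coupled angular momenta it is the Zeeman energy in a magnetic field. For the Jaynes--Cummings model, $\hat H+a\hat J$ is the Hamiltonian at resonance, and $a$ is proportional to the ratio of the frequency to the coupling constant. Some values of $a$ must be excluded in general (Remark~\ref{rem:ex}). The exponent $87$ is not optimized.

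The method is not limited to two degrees of freedom.

\begin{theoremL}\label{Bthm}
Let $\hat T=(\hat T_1,\dots,\hat T_n)$ be a toric system of Berezin--Toeplitz operators on a compact manifold $(M,\omega)$, and let $f\in C^\infty(\R^n)$. There is a $G_\delta$ set $\Theta\subset\R^n$ of full measure with the following property. Let $a\in\Theta$, let $\hat F'$ be any integrable system of Berezin--Toeplitz operators with non-degenerate singularities on a compact manifold $(M',\omega')$, and let $f'$ be a smooth function. If
\[
\Spec f'(\hat F')=\Spec\bigl(f(\hat T)+a\cdot\hat T\bigr)+\OO(\h^{N}),\qquad N=12n^2+30n+6,
\]
then there is a symplectomorphism $\varphi\colon M\to M'$ with $f'\circ F'\circ\varphi=f\circ T+a\cdot T$, which maps each torus orbit onto a connected component of a fiber of $F'$.
\end{theoremL}

In particular, the spectrum of one generic operator of a toric system determines the Delzant polytope, up to an integral affine transformation.

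The proofs use no trace formula beyond the Weyl law. Along a line of the lattice of quantum numbers, the $j$-th differences of the energy levels are $\OO(\h^j)$. We prove a converse. For most $a$ the levels are separated by a power of $\h$, so a sequence with small differences is determined by its first few terms and an approximate value of $a$. The number of such sequences is therefore bounded by a power of $\h^{-1}$ \emph{which does not depend on their length}. On the other hand, the proportion of $a$ for which a long sequence has small differences by accident is a high power of $\h$. So accidents do not occur, and the lattice of any isospectral system is mapped affinely into the lattice of the given one.

The union bound over projections is in the spirit of the embedding theorems of Ma\~n\'e and of Sauer--Yorke--Casdagli \cite{SYC}. The principle that smooth maps between asymptotic lattices are affine comes from \cite{VN99,DHV}. At the last step we use the classification of semitoric systems \cite{PV09,PPT}, in the form given by Tang \cite{Ta}.

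Two questions remain open. Our set $\Theta$ is not explicit, and it depends on the operators and not only on their symbols. Can it be replaced by a Diophantine condition? And does Theorem~\ref{A} remain true if $\hat H'$ is not assumed to be integrable?

\section{Preliminaries}\label{sec:prel}

\subsection{Integrable systems and the period lattice}

An integrable system is here a proper map $F\colon M\to\R^n$ with Poisson commuting components, on a connected symplectic manifold of dimension $2n$, all of whose critical points are non-degenerate \cite{BF}. A \emph{leaf} is a connected component of a fiber. Let $\ell\colon M\to\B$ be the projection to the space of leaves, and let $\B_r\subset\B$ be the set of Liouville tori. The map $F$ gives local coordinates on $\B_r$.

Action variables are normalized to have $2\pi$-periodic flows. Their differentials span the \emph{period lattice}. The measure $\mu=(2\pi)^{-n}\ell_*(\omega^n/n!)$ is Lebesgue measure in action variables, and $\rho$ denotes its density in the coordinates $F$. A map between the spaces of tori of two systems is \emph{affine of index $\delta$} if in action variables it reads $\eta\mapsto A\eta+\beta$, where $A$ is an integer matrix and $|\det A|=\delta$.

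We use three standard facts. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{enumerate}[(F1)]
\item If all singularities are elliptic, then $\B$ is a connected manifold with corners, with interior $\B_r$. Both $F$ and the action variables are smooth local coordinates up to the boundary \cite{El,MZ}.

\item If $n=2$ and there is no hyperbolic component, the same holds outside a discrete set of interior points, the focus-focus leaves. At these, $F$ is still a local coordinate. Near a focus-focus leaf $z$ with $k$ critical points:
\begin{itemize}
\item the monodromy is $\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$, and the invariant periods are the integer multiples of $\dd K$, for a function $K$ which is smooth at $z$;
\item on a half-disc centered at $z$, the action variables extend continuously to $z$;
\item $\rho\asymp|\log\operatorname{dist}(\cdot,z)|$.
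\end{itemize}
See \cite{Zu97,VN03,PT}. In any dimension, a system with a focus-focus component and no hyperbolic one has non-trivial monodromy \cite{Zu96,Zu97}.

\item If there is a hyperbolic component, then there are smooth coordinates $(K,q)\in\R^{n-1}\times\R$ on a small ball of $\R^n$, and a family of Liouville tori over the half-ball $\{q>0\}$ with action variables $(K,S)$, such that $S$ extends continuously to $\{q=0\}$, the function $S(K,0)$ is smooth, and $\partial_qS\asymp|\log q|$.
\end{enumerate}

We recall why (F3) holds. The critical values form a locally finite union of compact pieces of hypersurfaces and of submanifolds of lower dimension. On a hypersurface of hyperbolic values of corank one, pick a point outside the pieces of lower dimension and outside the boundary of the intersection with each of the other hypersurfaces. Near this point the critical values form a single hypersurface $\{q=0\}$. A neighborhood of the hyperbolic leaf carries a locally free Hamiltonian $\T^{n-1}$-action, with momentum map $K$ \cite{Zu96}. On the reduced surfaces, $q$ is a Morse function with saddles on the level $0$. Up to a factor $2\pi$, $S$ is the area function of a family of level curves passing near a saddle, and $\partial_qS$ is their period. See also \cite{BF,CV}.

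\subsection{Semitoric systems}

The fibers of a semitoric system are connected \cite[Theorem 3.4]{VN07}. We may therefore identify $\B$ with $B=F(M)\subset\R^2$, and $\B_r$ with the interior of $B$ minus the focus-focus values. We write $(x,y)$ for the coordinates of $\R^2$. The form $\dd x$ is a primitive element of the period lattice.

\begin{theorem}[\cite{PV09,PPT}; {\cite[Theorem 4.5]{Ta}}]\label{class}
Let $F$ on $M$ and $F'$ on $M'$ be semitoric systems whose focus-focus fibers each contain one critical point. If they have the same image and the same period lattice, then there is a symplectomorphism $\varphi\colon M\to M'$ with $F'\circ\varphi=F$.
\end{theorem}

\subsection{Quantum systems and Bohr--Sommerfeld rules}

The parameter $\h$ runs through a set $I\subset(0,1]$ which accumulates at $0$. A \emph{quantum integrable system} $\hat F$ consists of $n$ commuting self-adjoint semiclassical operators whose joint principal symbol $F$ is an integrable system. Its joint spectrum $\Sigma_\h$, counted with multiplicity, is required to have the following properties.

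\begin{enumerate}[(Q1)]
\item It is discrete, and it misses any given compact subset of $\R^n\setminus F(M)$ when $\h$ is small.

\item (Weyl law.) For continuous $\chi$ with compact support,
\[
(2\pi\h)^n\sum_{\Lambda\in\Sigma_\h}\chi(\Lambda)\longrightarrow\int_M\chi\circ F\,\frac{\omega^n}{n!}.
\]

\item Each Liouville torus has a \emph{chart}. This is a convex open set $U\subset\R^n$ together with maps $g_\h=g_0+\OO(\h)$ in $C^\infty(\overline U,\R^n)$, where $g_0$ is a diffeomorphism onto its image and $g_0^{-1}\circ F$ is a system of action variables near the torus. For each \emph{label} $m\in\Z^n$ with $\h m\in U$, there is a joint eigenvalue
\[
\Lambda_m=g_\h(\h m)+\OO(\h^\infty).
\]
Two charts give the same points modulo $\OO(\h^\infty)$ over compact sets of tori which they share. If the torus is a whole fiber $F^{-1}(c)$, then the $\Lambda_m$ are simple and exhaust $\Sigma_\h$ near $c$.
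\end{enumerate}

For a \emph{quantum semitoric system}, $F$ is semitoric and we also require:

\begin{enumerate}[(Q1)]
\setcounter{enumi}{3}
\item Each transversally elliptic value has a chart as in (Q3), whose labels are restricted to a rational half-plane $C$ with $g_0(U\cap C)=B\cap g_0(U)$. The $\Lambda_m$ are simple and exhaust $\Sigma_\h$ near this value.
\end{enumerate}

These properties hold for pseudodifferential operators, under the usual ellipticity at infinity, and for Berezin--Toeplitz operators. See \cite{Ch88,VN00,Ch03} for (Q3), and \cite{CV} and \cite[Section 7]{LV} for (Q4). For semitoric systems we change the basis of $\Z^2$ so that the first action variable of each chart is $x$ plus a constant.

For a toric system of Berezin--Toeplitz operators there is a global chart. Translate the moment polytope $P$ so that $0$ is a vertex. Then, by \cite{CPV}, for small $\h$ the joint spectrum consists of the simple eigenvalues
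\begin{equation}\label{toricBS}
\Lambda_m=g_\h(\h m)+\OO(\h^\infty),\qquad m\in\Z^n\cap\h^{-1}P,\qquad g_\h=\mathrm{Id}+\OO(\h).
\end{equation}

\subsection{The spectrum of one operator}

A linear combination of the components of $\hat F$ is \emph{confining} if its principal symbol is proper and, for each bounded interval $E$, the joint eigenvalues at which it takes a value in $E$ stay in a bounded set independent of $\h$. Its spectrum is then discrete. It is the projection of $\Sigma_\h$, with multiplicities.

We write $\Spec(\hat H')=\Spec(\hat H)+\OO(\h^N)$ if there are bijections between the two spectra, counted with multiplicity, such that they and their inverses move the eigenvalues in any bounded interval by $\OO(\h^N)$. By (Q2), this implies that $H$ and $H'$ push the Liouville measures forward to the same measure on $\R$.

\section{Main result}

Theorem~\ref{A} follows from a statement which does not require simplicity.

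\begin{theorem}\label{main}
Let $(\hat J,\hat H)$ be a quantum semitoric system. There is a $G_\delta$ set $\Theta\subset\R$ of full measure with the following property. Let $a\in\Theta$, and let $\hat F'=(\hat G',\hat H')$ be a quantum integrable system. Assume that $\hat H+a\hat J$ and $\hat H'$ are confining and have the same spectrum modulo $\OO(\h^{87})$. Then $F'$ has no hyperbolic component, and there is a smooth function $u$ on its space of leaves $\B'$ such that $(u\circ\ell',H')$ is a semitoric system with the same image and the same period lattice as $(J,H+aJ)$. The fibers of this system are the leaves of $F'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
By (F2), the period lattice determines the number of critical points in each focus-focus fiber. This number is therefore $1$ for both semitoric systems in Theorem~\ref{main}, and Theorem~\ref{class} gives $\varphi$.

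Suppose that $(G',H')$ is semitoric and has a focus-focus point. Near the corresponding leaf, both $\dd G'$ and $\dd u$ generate the invariant periods, so they agree up to sign. They are sections of the period lattice over the connected set $\B_r'$, so they agree up to sign everywhere.
\end{proof}

\begin{remark}
For the Jaynes--Cummings model, $\hat J$ is a harmonic oscillator plus a bounded operator. The coupling $\hat H$ is linear in the position and momentum of the oscillator, with bounded coefficients. Hence $\hat H^2\leq C(\hat J+C)$, and $\hat H+a\hat J$ is confining for all $a\neq0$.
\end{remark}

\begin{remark}\label{rem:ex}
Exceptional values of $a$ do occur. Cut unit triangles off the square $[0,3]^2$, either at $(0,0)$ and $(0,3)$, or at $(0,0)$ and $(3,3)$. This gives two Delzant hexagons. Their standard quantizations $(\hat J,\hat H)$, with $\h=1/k$, have as joint spectra the points of $\h\Z^2$ in the hexagons. Each horizontal line contains as many points of one as of the other, so the two operators $\hat H$ are isospectral. Only the first hexagon has an edge of lattice length $3$, so the two fibrations are not symplectomorphic. Thus $0\notin\Theta$.
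\end{remark}

\section{Smooth sequences of eigenvalues}

For $a\in\R^p$, define $\pi_a\colon\R^p\times\R\to\R$ by $\pi_a(x,y)=y+a\cdot x$. Given integers $p,d\geq1$, set
\[
r=2d+5,\qquad \kappa=(p+d)r+1,\qquad N=3(\kappa+1).
\]
We write $\Delta\lambda_s=\lambda_{s+1}-\lambda_s$. A finite real sequence $(\lambda_s)$, depending on $\h$, is \emph{smooth} if $|\Delta^j\lambda_s|\leq C_0\h^j$ for $0\leq j\leq N$, with $C_0$ independent of $\h$. This holds if $\lambda_s=\psi_\h(\h s)+\OO(\h^N)$ with $\psi_\h$ bounded in $C^N$.

\begin{prop}\label{key}
Let $\Omega\subset\R^p$ be a closed cube. For each $\h$, let $X_\h$ be a family of $\OO(\h^{-d})$ points in a fixed ball of $\R^{p+1}$, repetitions allowed. Let $X_\h^\circ$ be a subfamily, each of whose members is at distance at least $\h^2$ from all other members of $X_\h$. Then there are closed sets $\NN_\h\subset\Omega$ of measure $\OO(\h)$ such that the following holds for $a\in\Omega\setminus\NN_\h$, once $\h$ is small enough in terms of $C_0$.
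\begin{enumerate}[\rm(i)]
\item If $\Lambda\in X_\h^\circ$ and $\tilde\Lambda$ is another member of $X_\h$, then $|\pi_a\Lambda-\pi_a\tilde\Lambda|\geq\h^{r-2}$.
\item Let $\Lambda_s\in X_\h^\circ$ and $\tilde\Lambda_s\in X_\h$ be two sequences whose images under $\pi_a$ are smooth. If they agree for $r$ consecutive values of $s$, they agree for all $s$.
\item Let $\Lambda_s\in X_\h^\circ$, $0\leq s\leq s_1$, with $s_1\geq\h^{-2/3}$. If $(\pi_a\Lambda_s)$ is smooth, then
\begin{equation}\label{slow}
\Delta\Lambda_s=\OO(\h^{2/3}),\qquad \Delta^2\Lambda_s=\OO(\h^{4/3}).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For every $\xi=(x,y)\neq0$ and $\varepsilon<1/2$,
\begin{equation}\label{slab}
\operatorname{meas}\{a\in\Omega:\ |\pi_a\xi|\leq\varepsilon|\xi|\}\leq C_\Omega\,\varepsilon.
\end{equation}
Indeed, the set is empty if $|x|/|\xi|$ is below a constant depending on $\Omega$. Otherwise it lies in a slab of width $\OO(\varepsilon)$.

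Let $\NN'_\h$ be the union of the sets in \eqref{slab}, with $\varepsilon=\h^{2d+1}$, over all differences $\xi=\Lambda-\tilde\Lambda$ as in (i). It is closed and has measure $\OO(\h)$. Outside it (i) holds, since $|\xi|\geq\h^2$ and $r-2=2d+3$.

Let $a\notin\NN_\h'$. Suppose that $\Lambda_s\in X^\circ_\h$ and $\tilde\Lambda_s\in X_\h$ satisfy
\begin{equation}\label{rdiff}
\Delta^r\pi_a\Lambda_s=\OO(\h^{r-1}),\qquad \Delta^r\pi_a\tilde\Lambda_s=\OO(\h^{r-1}),
\end{equation}
and agree at $r$ consecutive indices. Subtracting, we find that at each of the two adjacent indices their projections differ by $\OO(\h^{r-1})$. By (i) they agree there too, and by induction they agree everywhere. In particular (ii) holds.

Call $(\Lambda_0,\dots,\Lambda_N)\in(X_\h^\circ)^{N+1}$ a \emph{pattern} if there exists $a\in\Omega\setminus\NN'_\h$ such that $|\Delta^r\pi_a\Lambda_s|\leq\h^{r-1}$ for $0\leq s\leq N-r$. Cut $\Omega$ into $\OO(\h^{-p(r-1)})$ cubes of side at most $\h^{r-1}$. Consider two patterns whose parameters $a,\tilde a$ lie in the same small cube. Since $\pi_a-\pi_{\tilde a}=\OO(\h^{r-1})$ on $X_\h$, both patterns satisfy \eqref{rdiff} with the same parameter $a$. So they are equal if their first $r$ terms are. The number of patterns is therefore
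\[
\OO\bigl(\h^{-p(r-1)}\h^{-dr}\bigr)=\OO(\h^{1-\kappa}).
\]
Let $\NN_\h$ be the union of $\NN'_\h$ and of the sets in \eqref{slab}, with $\varepsilon=\h^\kappa$ and $\xi=\Delta^N\Lambda_0$, over all patterns for which this vector is not zero. It is closed and has measure $\OO(\h)$.

Now let $a\notin\NN_\h$, and let $(\Lambda_s)$ be as in (iii). When $C_0\h\leq1$, any $N+1$ consecutive terms form a pattern. Hence
\[
|\Delta^N\Lambda_s|\leq\h^{-\kappa}|\Delta^N\pi_a\Lambda_s|\leq\h^{N-\kappa-1}=\h^{2N/3}.
\]

It remains to interpolate between this bound and $\Lambda_s=\OO(1)$. Put $L=\lfloor\h^{-2/3}\rfloor$. Any three consecutive indices lie in a block $[s_0,s_0+L]\subset[0,s_1]$. Let $\Pi$ be the polynomial of degree less than $N$ which equals $\Lambda_s$ at the first $N$ points of the block. The differences of $\Lambda-\Pi$ of order less than $N$ vanish at $s_0$. Summing $N-j$ times, we get on the block
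\[
|\Delta^j(\Lambda-\Pi)|\leq L^{N-j}\h^{2N/3}\leq\h^{2j/3}.
\]
The case $j=0$ shows that $\Pi$ is bounded at the integer points of the block. Lagrange interpolation at $N$ of these points, spaced at least $L/2N$ apart, gives $\Pi^{(j)}=\OO(L^{-j})$ on the block. This proves \eqref{slow}.
\end{proof}

\begin{lemma}\label{straight}
\begin{enumerate}[\rm(a)]
\item Suppose that three consecutive terms of a sequence of joint eigenvalues satisfying \eqref{slow} lie in one chart, with labels $m_s,m_{s+1},m_{s+2}$. Then, for small $\h$,
\[
m_{s+1}-m_s=m_{s+2}-m_{s+1}=\OO(\h^{-1/3}).
\]
\item A map on the integer points of a large cube, whose second differences vanish in all the directions $e_i$ and $e_i+e_j$, is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\h m_s=g_\h^{-1}(\Lambda_s)+\OO(\h^\infty)$, and $g_\h^{-1}$ has bounded derivatives. By Taylor's formula, $\h\Delta m_s=\OO(\h^{2/3})$ and $\h\Delta^2m_s=\OO(\h^{4/3})$. Since $\Delta^2m_s$ is an integer vector, it vanishes.

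(b) The map is a polynomial $\Pi$ of degree at most one in each variable. Its second difference in the direction $e_i+e_j$ is $2\partial_i\partial_j\Pi$, so all mixed derivatives vanish.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We construct a map $\Phi$ from the space of leaves of $F'$ to the image of $(J,H+aJ)$, and show that it is an isomorphism of affine structures. There are five steps.

\step{1} \emph{The set $\Theta$.} Let $B_0$ be the image of $(J,H)$, and let $Z_0\subset B_0$ be the image of the critical points of rank zero. It is closed and discrete. For an integer $R\geq1$, let $X_\h^R$ be the family of joint eigenvalues of norm at most $R$. Let $X_\h^{R,\circ}$ consist of those at distance at least $1/R$ from $Z_0$.

By (Q2), $X^R_\h$ has $\OO(\h^{-2})$ members. By (Q1), (Q3), (Q4) and compactness, for small $\h$ the members of $X_\h^{R,\circ}$ are covered by finitely many charts. So they are simple, and at distance at least $c\h$ from the other joint eigenvalues. Proposition~\ref{key} applies with $p=1$, $d=2$ and $\Omega=[-R,R]$, and here $N=87$. It gives closed sets $\NN_\h^R$.

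Let $\Theta$ be the set of $a\in\R$ which satisfy the following three conditions.
\begin{enumerate}[(a)]
\item For every $R$, there are arbitrarily small $\h\in I$ with $a\notin\NN_\h^1\cup\dots\cup\NN_\h^R$.
\item The boundary of $B_0$ contains no segment on which $y+ax$ is constant.
\item In action variables near any point of $B_0$ other than a focus-focus value, and for any $w\in\Z^2\setminus\{0\}$, the function $\partial_w(y+ax)$ has no critical point at which it vanishes.
\end{enumerate}
Condition (a) defines a $G_\delta$ set of full measure, and (b) excludes countably many values. In (c), $\partial_wx$ is a constant. If this constant is zero, then $\partial_wy$ does not vanish. Otherwise (c) says that $-a\,\partial_wx$ is not a critical value of $\partial_wy$. By Sard's theorem, (c) excludes a $\sigma$-compact null set. So $\Theta$ is a $G_\delta$ of full measure.

Fix $a\in\Theta$. By (a) we may restrict $\h$ to a sequence along which, for each $R$, eventually $a\notin\NN_\h^R$. We now replace $\hat H$ by $\hat H+a\hat J$, so that the coordinate $y$ is the energy for both systems. Let $B$, $B_r$ and $Z$ be the image, the set of regular values in it, and the set of rank zero values in the new coordinates. Since $y$ is proper on $B$, the set $\EE=y(Z)$ is closed and discrete. Primes refer to the system $F'$.

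\step{2} \emph{Construction of $\Phi$ away from the critical energies.} Let $W'\subset\B_r'$ be the open set of tori whose energy is not in $\EE$. Take a torus of $W'$ and a chart $g'_\h$ at it. Let $Q$ be a closed square in action variables centered at this torus, so small that the double square $2Q$ lies in the chart and in $W'$.

For $m'\in\Z^2\cap\h^{-1}2Q$, let $\iota(m')\in\Sigma_\h$ be the joint eigenvalue which isospectrality matches with $\Lambda'_{m'}$. The map $\iota$ is injective, and
\begin{equation}\label{match}
y(\iota(m'))=y(g'_\h(\h m'))+\OO(\h^N).
\end{equation}
These energies are bounded and stay away from $\EE$. By confinement, $\iota(m')\in X_\h^{R,\circ}$ for some fixed $R$. By Proposition~\ref{key}(i), $\iota(m')$ is the only joint eigenvalue satisfying \eqref{match}. In particular, the maps $\iota$ obtained from overlapping charts agree.

Consider a lattice line in one of the directions $e_1$, $e_2$, $e_1+e_2$ which meets $\h^{-1}Q$. It has at least $c/\h$ points in $\h^{-1}2Q$. Let $(\Lambda_s)$ be their images under $\iota$. By \eqref{match} the energies $y(\Lambda_s)$ form a smooth sequence, so \eqref{slow} holds. Any three consecutive terms therefore lie in one of finitely many fixed charts. By Lemma~\ref{straight}(a), their labels are in arithmetic progression, with a step $v=(v_1,v_2)=\OO(\h^{-1/3})$.

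We claim that $v=\OO(1)$. The first action variable of the chart is $x$, so
\[
x(\Lambda_{s+1})-x(\Lambda_s)=\h v_1+\OO(\h^2|v|)+\OO(\h^\infty)=\h\,(v_1+o(1)).
\]
Thus the integer $v_1$ does not depend on the chart, and it is constant along the line. As $x(\Lambda_s)$ is bounded and the line has at least $c/\h$ points, $v_1=\OO(1)$. Similarly,
\[
y(\Lambda_{s+1})-y(\Lambda_s)=\h\,\bigl(\dd(y\circ g_0)(v)+\OO(\h^{1/3})\bigr).
\]
The left side is $\OO(\h)$, and $\partial_2(y\circ g_0)$ is bounded away from zero. So $v_2=\OO(1)$, which proves the claim.

The maps $\h m'\mapsto\iota(m')$ are thus uniformly Lipschitz on $Q$. Cover $W'$ by countably many such squares. By the Arzel\`a--Ascoli theorem, along a subsequence of $\h$ these maps converge locally uniformly to a continuous map
\[
\Phi\colon W'\to B\setminus Z,\qquad y\circ\Phi=y.
\]
On a small enough square, $\iota$ takes its values in a single chart. By Lemma~\ref{straight}, the label of $\iota(m')$ is then
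\begin{equation}\label{labels}
m=A_\h m'+b_\h,
\end{equation}
where $A_\h$ is a bounded integer matrix. Since $\iota$ is injective, $\det A_\h\neq0$. Uniform convergence forces $A_\h$ to be eventually equal to a fixed matrix $A$, and $\h b_\h$ to converge to some $\beta$.

So $\Phi$ is locally affine, of a locally constant index $\delta\geq1$. It is in particular open, so it takes its values in $B_r$. Write $\Phi=(u,y)$. Then $\dd u$ is a section of the period lattice of $F'$, and in the coordinates $F'$ we have
\begin{equation}\label{jac}
|\det\dd\Phi|\cdot\rho\circ\Phi=\delta\,\rho'.
\end{equation}

\begin{lemma}\label{collapse}
Let $b$ be a Liouville torus of $F'$, or any leaf if $F'$ has no hyperbolic component. In the coordinates $F'$, let $\gamma(t)$, $0\leq t\leq t_0$, be a non-horizontal segment with $\gamma(0)=b$ and $\gamma(t)\in W'$ for $t>0$. Suppose that near the points $\gamma(t)$, $t>0$, the map $\Phi$ agrees with a map $\tilde\Phi$ which is smooth in a neighborhood of $b$. Then $\det\dd\tilde\Phi(b)\neq0$. Moreover, $\tilde\Phi(b)$ is a focus-focus value if and only if $b$ is a focus-focus leaf.
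\end{lemma}

\begin{proof}
Since $\Phi$ preserves $y$, we have $|\Phi(\gamma(t))-\tilde\Phi(b)|\asymp t$. By (F1) and (F2), $\rho(\Phi(\gamma(t)))\asymp|\log t|$ if $\tilde\Phi(b)$ is a focus-focus value, and $\rho(\Phi(\gamma(t)))\asymp1$ otherwise. The same alternative holds for $\rho'(\gamma(t))$ and $b$. By \eqref{jac}, $|\det\dd\tilde\Phi(\gamma(t))|$ is comparable to $1$, to $|\log t|$, or to $1/|\log t|$. Only the first case is possible for a smooth function.
\end{proof}

\step{3} \emph{Crossing the critical energies.} Let $D\subset\B'_r$ be a small disc, in the coordinates $F'$, centered at a torus whose energy lies in $\EE$. The horizontal diameter cuts it into two half-discs $D_\pm\subset W'$. On $D_\pm$ the function $u$ is an affine function of the action variables, so it extends to such a function $u_\pm$ on $D$. We show that $u_+=u_-$.

By Lemma~\ref{collapse}, $\Phi_+=(u_+,y)$ is a local diffeomorphism at each point of the diameter, and takes no focus-focus value there. The image of the diameter is therefore a non-trivial horizontal segment in $B$. By condition (b) it is not contained in $\partial B$. So the diameter contains a point $b$ with $\Phi_+(b)\in B_r$.

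Take charts at $b$ and at $\Phi_+(b)$. In these charts, $\Phi$ is a single affine map $\eta\mapsto A\eta+\beta$ on a small upper half-disc centered at $b$. Choose a square $Q$ centered at $b$, so small that $AQ+\beta$ is a compact subset of the second chart, and choose a small square $Q_0\subset Q\cap D_+$. By \eqref{labels},
\begin{equation}\label{cont}
\iota(m')=\Lambda_{Am'+b_\h}
\end{equation}
for $\h m'\in Q_0$, where $\h b_\h\to\beta$.

Both sides of \eqref{cont} are defined for all $\h m'\in Q$, the left side again by isospectrality. For some fixed $R$, the left side lies in $X^R_\h$ and the right side lies in $X_\h^{R,\circ}$. The energies of both sides are smooth along lattice lines. Apply Proposition~\ref{key}(ii), first to the lines in the direction $e_1$ which meet $\h^{-1}Q_0$, and then to all lines in the direction $e_2$. We find that \eqref{cont} holds on the whole of $Q$.

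Passing to the limit, we see that $\Phi$ is given by the same affine map on both sides of the diameter near $b$. Hence $u_+=u_-$. Thus $\Phi$ extends to a smooth map
\[
\Phi=(u,y)\colon\B_r'\to B.
\]
By Lemma~\ref{collapse} it is a local diffeomorphism which avoids the focus-focus values, so its image lies in $B_r$. By continuity of its differential it is locally affine, with locally constant index $\delta\geq1$.

\step{4} \emph{The system $F'$ has no hyperbolic component.} Suppose that it has one, and take the family of tori over $\{q>0\}$ given by (F3). On this family $u$ is an affine function of $(K,S)$. So $\Phi$ extends continuously to the wall $\{q=0\}$.

The wall is not mapped entirely to focus-focus values. If it were, it would be mapped to a single such value $z$, and $y$ would be constant on it. After shrinking the family, its image would lie in a half-disc $\{\pm(y-y(z))>0\}$ centered at $z$. On this half-disc the action variables extend continuously to $z$, and $K$ is an affine function of their pull-backs by $\Phi$. So $K$ would be constant on the wall, which is absurd.

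We may thus shrink the family so that $\Phi$, including its values on the wall, maps into a set where the action variables $\eta$ are smooth up to the boundary. Then $\Phi$ reads $\eta=A(K,S)+\beta$. Let $w\neq0$ be the last column of $A$, and put $\eta(K)=A(K,S(K,0))+\beta$. The points $\eta(K)$ form a smooth hypersurface transverse to $w$. Write $e(\eta)$ for the energy on $B$, and $e'(K,q)$ for the energy of $F'$. Both are smooth, and
\[
e\bigl(\eta(K)+tw\bigr)=e'(K,q),\qquad t=S(K,q)-S(K,0)\asymp q\,|\log q|.
\]

Fix $K$. If the first non-zero derivative of the left side at $t=0$ had order $j\geq1$, we would get
\[
|e'(K,q)-e'(K,0)|\asymp q^j|\log q|^j.
\]
This is impossible for a smooth function of $q$. Hence $\partial_we$ and $\partial_w^2e$ vanish on the hypersurface. Since $w$ is transverse to it, $\partial_we$ vanishes there together with its differential. This contradicts condition (c).

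\step{5} \emph{The circle action.} We now know that $\B'$ is described by (F2). In particular $\B'_r$ is connected, so $\delta$ is constant.

The function $u$ extends smoothly to $\B'$. Near a boundary point it is an affine function of the action variables, which are smooth up to the boundary. Near a focus-focus leaf, $\dd u$ is a period invariant under monodromy, so $u$ is a multiple of the smooth function $K$ of (F2) plus a constant. Every point of $\B'$ is the origin of a segment as in Lemma~\ref{collapse}. Hence $\Phi\colon\B'\to B$ has invertible differential everywhere.

It follows that $\Phi\circ\ell'=(u\circ\ell',H')$ has the same critical points as $F'$, and that they have the same types. This map is proper because $H'$ is. As $x$ is proper on $B$, the function $u\circ\ell'$ is proper too. Its flow is $2\pi$-periodic on the Liouville tori, hence everywhere. So there is an integer $k\geq1$ such that $(k^{-1}u\circ\ell',H')$ is a semitoric system. The fibers of a semitoric system are connected. Since the fibers of $\Phi$ are discrete, $\Phi$ is injective.

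Finally we compare volumes. For a bounded interval $E$, the Weyl law and \eqref{jac} give
\[
\mu\{y\in E\}=\mu'\{y\in E\}=\delta^{-1}\,\mu\bigl(\Phi(\B')\cap\{y\in E\}\bigr).
\]
Hence $\delta=1$, and $\Phi(\B')$ has full measure in $B$. As $\Phi$ is proper, its image is closed, so $\Phi(\B')=B$. By Lemma~\ref{collapse}, the focus-focus leaves correspond to the focus-focus values. Because $\delta=1$, the map $\Phi$ identifies the two period lattices. In particular $\dd u=\Phi^*\dd x$ is primitive, so $k=1$. This proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{Bthm}}

Let $X_\h=X_\h^\circ$ consist of the points $(\Lambda,f(\Lambda))\in\R^{n+1}$, where $\Lambda$ runs through the joint spectrum of $\hat T$. Their images under $\pi_a$ are the eigenvalues of $f(\hat T)+a\cdot\hat T$. By \eqref{toricBS}, Proposition~\ref{key} applies with $p=d=n$ and $\Omega=[-R,R]^n$, and here $N=12n^2+30n+6$.

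Put $e(\eta)=f(\eta)+a\cdot\eta$. Define $\Theta$ by condition (a) of Step 1, together with the requirement that, for $w\in\Z^n\setminus\{0\}$, the function $\partial_we=\partial_wf+a\cdot w$ has no critical point in $P$ at which it vanishes. As before, $\Theta$ is a $G_\delta$ of full measure. Fix $a\in\Theta$, and restrict $\h$ to a sequence as in Step 1.

Counting all the eigenvalues, we see that $\dim M'=2n$ and $\mu'(\B')=\operatorname{vol}P$. Over a small cube in a chart of $\hat F'$, define the injective map $\iota$ as in Step 2. Its values now have global labels $m\in\Z^n\cap\h^{-1}P$. By Proposition~\ref{key}(iii) and Lemma~\ref{straight}, we have $m=A_\h m'+b_\h$. The matrix $A_\h$ is bounded, because $m=\OO(\h^{-1})$ on a cube of side $c\h^{-1}$. It is invertible over $\R$, because $\iota$ is injective. Along a subsequence we obtain a locally affine map
\[
\Phi\colon\B'_r\to P,\qquad e\circ\Phi=f'\circ F',
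\]
of locally constant index $\delta\geq1$.

The system $F'$ has no hyperbolic component. Indeed, on a family of tori as in (F3), $\Phi$ reads $\eta=A(K,S)+\beta$. The last two paragraphs of Step 4 then apply without change, with $K\in\R^{n-1}$ and $e'=f'$. The system has no focus-focus component either. The differentials of the components of $\Phi$ are $n$ independent global sections of the period lattice, so the monodromy is trivial, and (F2) applies.

By (F1), $\B'_r$ is connected, and $\Phi$ extends smoothly to $\B'$ with invertible differential. Then $\Phi\circ\ell'$ is the momentum map of a $\T^n$-action on the compact connected manifold $M'$. Its fibers are connected \cite{At}, so $\Phi$ is injective. Therefore
\[
\delta\operatorname{vol}P=\delta\,\mu'(\B')=\operatorname{vol}\Phi(\B')\leq\operatorname{vol}P.
\]
So $\delta=1$, the action is effective, and its moment polytope is $P$. Delzant's theorem \cite{De} gives a symplectomorphism $\varphi\colon M\to M'$ with $\Phi\circ\ell'\circ\varphi=T$. It maps orbits to leaves, and $f'\circ F'\circ\varphi=e\circ T$.\qed

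\end{document}
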